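\documentclass[journal,11pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite}

\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\zv}{\boldsymbol{z}}
\newcommand{\wv}{\boldsymbol{w}}
\newcommand{\uv}{\boldsymbol{u}}
\newcommand{\Xv}{\boldsymbol{X}}
\newcommand{\Yv}{\boldsymbol{Y}}
\newcommand{\Zv}{\boldsymbol{Z}}
\newcommand{\Ph}{\widehat{P}}
\newcommand{\Pt}{\widetilde{P}}
\newcommand{\ML}{\mathrm{ML}}
\newcommand{\error}{\mathrm{error}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof of Universality for Noise-Guessing\\
Decoders over Finite-State Additive Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Miyamoto and Yang showed that deterministic and randomised noise-guessing
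decoders, driven by a maximising or a weighting estimate of the noise law, are
random-coding universal over unifilar additive channels. We give a short,
self-contained proof that treats the four decoders together. It has two steps.
Jensen's inequality compares any list of guesses, random or not, with maximum
likelihood decoding. A direct count then shows that the Krichevsky--Trofimov
distribution gives every type class an inverse-polynomial mass. We also give
elementary proofs of the accompanying complexity bounds. All the non-asymptotic
bounds are recovered with equal or smaller constants, and irreducibility of the
noise process is not needed.
\end{abstract}

\section{Introduction}

A receiver that knows only the family to which its channel belongs cannot decode
by maximum likelihood~(ML). It may still attain the ML random-coding error
exponent on every channel of the family, and its decoder is then called
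universal~\cite{ziv,feder}. On additive channels, one way to decode is to guess
noise sequences until one of them explains the output~\cite{duffy}.
Joudeh~\cite{joudeh} showed that this can be done universally when the noise is
memoryless.

Miyamoto and Yang~\cite{my} (see also~\cite{myitw}) extended this to unifilar
finite-state noise. They consider two estimates of the noise law, and use each
either to rank the guesses or to sample them. Their main result is that the four
resulting decoders are universal, with redundancy $O((\log n)/n)$
\cite[Theorems~1 and~3]{my}. They also bound the average number of guesses
\cite[Theorems~2 and~4]{my}. The analysis takes thirteen lemmas and handles the
two strategies separately, the randomised one through results on stochastic
decoding~\cite{scarlett}. It imports entropy estimates for finite-state type
classes, a regret bound for the weighting distribution, and a variational formula
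for the R\'enyi entropy rate.

Several related analyses are available. Merhav~\cite{merhav} and Elkayam and
Feder~\cite{elkayam} give general universality arguments for metrics built from
the probabilities of equivalence classes or of pairwise errors. For memoryless
additive channels, exact error and complexity exponents of both guessing
strategies are derived in~\cite{mcy} by type class enumeration.
Razeghi~\cite{razeghi} obtains the matched exponent for deterministic guessing
with soft observations of memoryless channels. Our aim is a simpler proof of the
finite-length, finite-state bounds of~\cite{my}, for the decoders defined there.

We make three simplifications. First, once its guesses are fixed, a randomised
decoder is a deterministic one, and its error probability is bounded by a concave
function of the position of the true noise in the list. Only the \emph{mean}
position therefore matters, and one argument serves both strategies. Second, we
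bound the weighting probability of a whole type class directly. Universality with
redundancy $O((\log n)/n)$ then needs neither an entropy estimate nor a regret
bound. Third, for complexity, one auxiliary source replaces the variational
formula and its approximation by types, and a collision count replaces the
concentration analysis of the number of distinct codewords.

Much of what we use is classical. The use of ties within a type class to bound
the ML error goes back to Ziv~\cite{ziv}, and comparing error probabilities
through equivocation sets to Feder and Lapidoth~\cite{feder}. The bounds on the
position of a guess in terms of its probability are
standard~\cite{sundaresan,cohen}. Our count uses the last-exit argument behind
the BEST theorem~\cite{best}; see~\cite{dls} for the resulting theory of Markov
types. The auxiliary source is a version of the square-root tilt of randomised
guessing~\cite{hanawal}, with a convergent series in place of the Perron
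eigenvector (cf.~\cite{malone}). We include proofs of all the information-theoretic
and combinatorial estimates that we need.

Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:guessing} describes
the decoders, states the results and proves them, and
Section~\ref{sec:conclusion} contains closing remarks.

\paragraph*{Notation}
Sequences are in bold and random variables in upper case. We write $\log$ for the
binary logarithm, $[t]_+=\max\{t,0\}$, and $(c)_b=c(c+1)\cdots(c+b-1)$, with
$(c)_0=1$ and $0^0=1$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Universal Decoding}

Let $\Acal$ be the integers modulo $k\ge2$, and let $N=k^n$. The code consists of
$M=2^{nR}\ge2$ independent codewords $\Xv_1,\dots,\Xv_M$, each uniform on
$\Acal^n$. A uniformly chosen message $m$ is received as $\Yv=\Xv_m+\Zv$, where
the noise $\Zv\sim P_\theta$ is independent of the code and the message. The ML
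decoder maximises $P_\theta(\Yv-\Xv_{m'})$ over $m'$ and breaks ties uniformly.

Write $P_{\theta,\varphi}(\error)$ for the error probability of a decoder
$\varphi$, averaged over all the randomness. Its \emph{redundancy} is
\[
 R_n(\varphi,\theta)=\frac1n\log
 \frac{P_{\theta,\varphi}(\error)}{P_{\theta,\ML}(\error)} .
\]
A sequence of decoders is \emph{random-coding strongly universal} if
$\sup_\theta R_n(\varphi,\theta)\to0$.

\subsection{Channel Model}

Fix a finite state set $\Scal$, an initial state $s_0$ and a next-state function
$f\colon\Acal\times\Scal\to\Scal$. The parameter $\theta$ is an arbitrary choice
of distributions $P_\theta(\cdot\mid s)$ on $\Acal$, one for each state, and
\[
 P_\theta(\zv)=\prod_{i=1}^nP_\theta(z_i\mid s_{i-1}),
 \qquad s_i=f(z_i,s_{i-1}).
\]
For a word $\wv$ of any length, $P_\theta(\wv\mid s)$ denotes the same product
started from state $s$. We take $n\ge2$ throughout.\footnote{In~\cite{my} the maps
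$f(\cdot,s)$ are assumed injective, which we do not need. Under that assumption
our results also hold for $n=1$. Indeed, $n\ge2$ is used only in
Lemma~\ref{lem:kt}, which for $n=1$ reads $k\le4^{|\Scal|}$, and injectivity
gives $k\le|\Scal|$.}

\subsection{Method of Types}

Given $\zv$, let $a(x,s)$ be the number of indices $i$ with $z_i=x$ and
$s_{i-1}=s$, and let $a(s)=\sum_xa(x,s)$. The \emph{type class} $\Tcal(\zv)$ is
the set of sequences having the same counts $a(x,s)$ as $\zv$. Every $P_\theta$
is constant on it, and so is the maximised likelihood
\[
 \Ph(\zv)=\max_\theta P_\theta(\zv)
 =\prod_{s\in\Scal}\frac{\prod_xa(x,s)^{a(x,s)}}{a(s)^{a(s)}} .
\]
The product $|\Tcal(\zv)|\Ph(\zv)$ is the probability of $\Tcal(\zv)$ under the
maximising parameter, so it is at most $1$. Define $\delta(n)\ge0$ by
\begin{equation}\label{eq:delta}
 2^{-n\delta(n)}=\min_{\zv\in\Acal^n}|\Tcal(\zv)|\,\Ph(\zv).
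\end{equation}
Since $\Ph(\zv)$ is $2^{-nH(\Ph_{\zv})}$ in the notation of~\cite{my}, this is
the \emph{smallest} function that can serve as $\delta(n)$ in that paper. We
assume nothing about its size. We also set
\[
 \zeta(n)=k|\Scal|\frac{\log(n+1)}{n},\qquad
 \eta(n)=k|\Scal|\frac{\log(3n)}{n},\qquad
 \epsilon(n)=\frac{|\Scal|(k-1)}{2}\frac{\log n}{n}+\frac{2|\Scal|}{n}.
\]
The functions $\zeta$ and $\epsilon$ are those of~\cite{my}.

\subsection{Maximising and Weighting}

The \emph{maximising} distribution~\cite{shtarkov} is
$P_m(\zv)=\Ph(\zv)/\sum_{\zv'}\Ph(\zv')$. There are at most $(n+1)^{k|\Scal|}$
type classes, and each contributes at most $1$ to the denominator. Hence
\begin{equation}\label{eq:nml}
 P_m(\zv)\ge2^{-n\zeta(n)}\Ph(\zv).
\end{equation}

The \emph{weighting}, or Krichevsky--Trofimov, distribution~\cite{kt} is the
average of $P_\theta$ under independent Dirichlet$(1/2,\dots,1/2)$ priors:
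\begin{equation}\label{eq:kt}
 P_w(\zv)=\prod_{s\in\Scal}\frac{\prod_x(1/2)_{a(x,s)}}{(k/2)_{a(s)}} .
\end{equation}
Being an average, it satisfies $P_w\le\Ph$. The following reverse inequality is
well known~\cite{dmpw,gassiat}. Our proof of universality does not depend on it;
we use it to reproduce the particular constant $\epsilon(n)$ in the bounds
of~\cite{my}.

\begin{lemma}\label{lem:kt}
For all $\zv\in\Acal^n$, we have $P_w(\zv)\ge2^{-n\epsilon(n)}\Ph(\zv)$.
\end{lemma}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

\subsection{Entropy Rate}

The R\'enyi entropy rate of order $1/2$ is
\[
 H_{1/2}(P_\theta)=\limsup_{\ell\to\infty}\frac2\ell
 \log\sum_{\wv\in\Acal^\ell}\sqrt{P_\theta(\wv\mid s_0)}\;\ge\;0 .
\]
We need only this definition, and not the existence of the limit.

\section{Decoding by Noise Guessing}\label{sec:guessing}

\subsection{Decoding Scheme}

A guessing decoder runs through a list of noise sequences, chosen independently
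of the code, the message and the noise. It stops at the first guess $\zv$ for
which $\Yv-\zv$ is a codeword, and outputs a message having that codeword. Let
$G(\zv)$ be the position at which $\zv$ first appears in the list.

Let $\Pt$ be $P_m$ or $P_w$. In \emph{deterministic} guessing, the list is
$\Acal^n$ in non-increasing order of $\Pt$, with ties ordered arbitrarily. In
\emph{randomised} guessing, it consists of independent samples from $\Pt$. In
both cases,
\begin{equation}\label{eq:position}
 \E[G(\zv)]\le\frac1{\Pt(\zv)}\qquad\text{for every }\zv\in\Acal^n .
\end{equation}
In the first case, this is because the first $G(\zv)$ guesses are distinct and
each has probability at least $\Pt(\zv)$. In the second, $G(\zv)$ is geometric
with mean $1/\Pt(\zv)$.

\subsection{Main Results}

\subsubsection{Universality}

\begin{theorem}[Universality]\label{thm:univ}
The four decoders are random-coding strongly universal for unifilar additive
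channels. More precisely, $\delta(n)\le\eta(n)$, and the following bounds hold
for every $\theta$ and every $M\ge2$.

(a) For maximising guessing, deterministic or randomised,
\[
 R_n(\varphi,\theta)\le\frac1n+\zeta(n)+\delta(n).
\]

(b) For weighting guessing, deterministic or randomised,
\[
 R_n(\varphi,\theta)\le\frac1n+\min\{\eta(n),\ \epsilon(n)+\delta(n)\}.
\]
\end{theorem}

This contains \cite[Theorem~1]{my}, and also \cite[Theorem~3]{my} with $1/n$ in
place of $2/n$. The bound with $\eta(n)$ says that a weighting decoder errs at
most $2(3n)^{k|\Scal|}$ times as often as the ML decoder.

\subsubsection{Complexity}

Let $Q_{\theta,\varphi}(n)$ be the average number of guesses made by $\varphi$,
and put $\sigma(n)=\frac2n(|\Scal|\log k+\log e)$.

\begin{theorem}[Complexity]\label{thm:comp}
Let $\gamma=\zeta$ for the maximising decoders and $\gamma=\epsilon$ for the
weighting decoders. The following bounds hold for every $\theta$ and every
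$R\le\log k$.

(a) For deterministic guessing,
\[
 \frac1n\log Q_{\theta,\varphi}(n)\le\min\Big\{
 H_{1/2}(P_\theta)+\gamma(n)+\zeta(n)+\sigma(n),\ \log k-R+\frac1n\Big\}.
\]

(b) For randomised guessing,
\[
 \frac1n\log Q_{\theta,\varphi}(n)\le\min\Big\{
 H_{1/2}(P_\theta)+\gamma(n)+\zeta(n)+\sigma(n),\
 \log k-R+\gamma(n)+\frac1n\Big\}.
\]
\end{theorem}

This contains \cite[Theorems~2 and~4]{my}, where $R\le\log k$ is implicit. Those
theorems have, in place of $\sigma(n)$, the larger term
\[
 \sigma_\theta(n)=\frac{2|\Scal|}n
 \Big(k\log e+\log k-\frac k2\log P^*_\theta\Big),
\]
with $P^*_\theta$ the least positive value of $P_\theta(x\mid s)$, and their
proofs use irreducibility. Our remainder is uniform over all $\theta$. Part~(b)
also removes the terms $\lambda_1(n)$ and $\lambda_2(n)$ and the condition
$n\ge n_0$ of \cite[Theorem~4]{my}.

\subsection{Proofs}

By symmetry, we assume that message $1$ is sent. We call
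$\Yv-\Xv_2,\dots,\Yv-\Xv_M$ the \emph{competitors}. They are independent, uniform
on $\Acal^n$, and independent of the noise and the list.

\subsubsection{Universality}

The first lemma applies to any list of guesses.

\begin{lemma}\label{lem:list}
Let $\kappa\ge1$. If $\E[G(\zv)]\le\kappa|\Tcal(\zv)|$ for all $\zv$, then
$P_{\theta,\varphi}(\error)\le2\kappa\,P_{\theta,\ML}(\error)$ for all $\theta$.
\end{lemma}
\begin{IEEEproof}
Condition on $\Zv=\zv$. A given set of $t$ sequences contains a competitor with
probability
\[
 F(t)=1-[1-t/N]_+^{M-1}.
\]
On $[0,\infty)$, the function $F$ is non-decreasing and concave, and $F(0)=0$.
In particular, $F(\kappa t)\le\kappa F(t)$.

The guessing decoder can err only if a competitor is among its first $G(\zv)$
guesses. Conditioning on the list and then applying Jensen's inequality, we bound
its error probability by
\[
 \E\big[F(G(\zv))\big]\le F\big(\E[G(\zv)]\big)
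 \le\kappa F\big(|\Tcal(\zv)|\big).
\]
If a competitor lies in $\Tcal(\zv)$, it has the same likelihood as $\zv$, and ML
decoding fails with probability at least $1/2$. So the ML error probability is at
least $F(|\Tcal(\zv)|)/2$. Averaging over $\zv$ completes the proof.
\end{IEEEproof}

By~\eqref{eq:position}, it remains to show that no type class has small mass.

\begin{lemma}\label{lem:mass}
For all $\zv\in\Acal^n$, we have
$|\Tcal(\zv)|\,P_w(\zv)\ge(3n)^{-k|\Scal|}=2^{-n\eta(n)}$.
\end{lemma}
\begin{IEEEproof}
Let $s_0,\dots,s_n$ be the states of $\zv$. Give each state $s$ a queue holding
the $a(s)$ indices $i$ with $s_{i-1}=s$, in any order that has the largest index
last. Now walk from $s_0$ as follows: remove the first index $i$ from the queue
of the current state, output $z_i$, and move to $s_i$. Stop when the queue of the
current state is empty.

We claim that all $n$ indices are used. The original path visits each $s\ne s_n$
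exactly $a(s)$ times, and visits $s_n$ exactly $a(s_n)+1$ times. The walk visits
each state $s$ at most as often, and strictly less often if an index $i$ with
$s_i=s$ is unused. It stops at a state $s$ that it has visited $a(s)+1$ times.
That state is therefore $s_n$, and every $i$ with $s_i=s_n$ is used. Suppose some
index is unused, and let $i$ be the largest one. Then $s_i\ne s_n$, so $i<n$ and
the walk visits $s_i$ fewer than $a(s_i)$ times. The last index in the queue of
$s_i$ is thus unused. But that queue contains $i+1$, so its last index exceeds
$i$, a contradiction.

Hence the output lies in $\Tcal(\zv)$. The output determines the order of the
symbols emitted from each state, and we were free to choose this order except for
the last symbol. Counting these choices and using~\eqref{eq:kt}, we get
\begin{equation}\label{eq:count}
 |\Tcal(\zv)|\,P_w(\zv)\ge\prod_{s\colon a(s)\ge1}
 \frac{(a(s)-1)!}{\prod_xa(x,s)!}\cdot
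 \frac{\prod_x(1/2)_{a(x,s)}}{(k/2)_{a(s)}} .
\end{equation}
For $1\le b\le n$, the inequality $t+1/2\ge\sqrt{t(t+1)}$ and Bernoulli's
inequality give, respectively, the telescoping bounds
\begin{align*}
 \frac{b!}{(1/2)_b}&=2\prod_{t=1}^{b-1}\frac{t+1}{t+1/2}
   \le2\prod_{t=1}^{b-1}\Big(\frac{t+1}t\Big)^{1/2}\le2\sqrt n,\\
 \frac{(k/2)_b}{(b-1)!}&=\frac k2\prod_{t=1}^{b-1}\Big(1+\frac k{2t}\Big)
   \le\frac k2\prod_{t=1}^{b-1}\Big(\frac{t+1}t\Big)^{k/2}\le\frac k2\,n^{k/2}.
\end{align*}
Also, $b!/(1/2)_b=1$ for $b=0$. So each state contributes to~\eqref{eq:count} a
factor of at least $(2/k)(2n)^{-k}\ge(3n)^{-k}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:univ}]
Lemma~\ref{lem:mass} and $P_w\le\Ph$ give $\delta(n)\le\eta(n)$. Moreover,
\[
 \frac1{P_m(\zv)}\le2^{n(\zeta(n)+\delta(n))}|\Tcal(\zv)|,\qquad
 \frac1{P_w(\zv)}\le2^{n\eta(n)}|\Tcal(\zv)|,
\]
the first by~\eqref{eq:delta} and~\eqref{eq:nml}, and the second by
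Lemma~\ref{lem:mass}. In view of~\eqref{eq:position}, Lemma~\ref{lem:list} yields
(a) and the first bound in (b). These bounds are $O((\log n)/n)$ and do not
depend on $\theta$, which proves strong universality. The second bound in (b)
follows in the same way as (a), with Lemma~\ref{lem:kt} in place
of~\eqref{eq:nml}.
\end{IEEEproof}

\begin{remark}
Lemma~\ref{lem:mass} closes the chain
\[
 \frac{2^{-n\eta(n)}}{|\Tcal(\zv)|}\le P_w(\zv)\le\Ph(\zv)\le\frac1{|\Tcal(\zv)|}.
\]
Up to the constants in their $O((\log n)/n)$ terms, both the type-size estimate
and the regret bound quoted in \cite[Lemmas~1 and~2]{my} thus follow from this
one count.
\end{remark}

\subsubsection{Complexity}

The R\'enyi entropy rate enters through the next lemma.

\begin{lemma}\label{lem:renyi}
For every $\theta$,
\[
 \E\bigg[\frac1{\Ph(\Zv)}\bigg]
 \le e^2\big(k(n+1)\big)^{2|\Scal|}\,2^{nH_{1/2}(P_\theta)}
 \le2^{n(H_{1/2}(P_\theta)+\zeta(n)+\sigma(n))}.
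\]
\end{lemma}
\begin{IEEEproof}
The second inequality holds because $k\ge2$. For the first, consider only states
reachable from $s_0$ with positive probability, and only words of positive
probability. Put $\lambda=2^{H_{1/2}(P_\theta)/2}\ge1$ and $\mu=\lambda(1+1/n)$.
Give a word $\wv$ of length $\ell$, read from state $s$, the \emph{weight}
$\mu^{-\ell}\sqrt{P_\theta(\wv\mid s)}$. Weights multiply under concatenation.
Let $v(s)\ge1$ be the total weight of all finite words read from $s$, including
the empty word.

We first bound $v$. Call a word leading from $s$ back to $s$ a \emph{loop} at
$s$, and let $c_\ell$ be the sum of $\sqrt{P_\theta(\wv\mid s)}$ over such loops
of length $\ell\ge1$. Fix a word $\uv$, of length $r$, leading from $s_0$ to $s$.
Appending $j$ loops to it shows that
\[
 \sqrt{P_\theta(\uv\mid s_0)}\;c_\ell^{\,j}
 \le\sum_{\wv\in\Acal^{r+j\ell}}\sqrt{P_\theta(\wv\mid s_0)} .
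\]
Taking $j$-th roots and letting $j\to\infty$ gives $c_\ell\le\lambda^\ell$. So
the loops at any state, including the empty one, have total weight at most
$\sum_{\ell\ge0}(\lambda/\mu)^\ell=n+1$.

Cut a word at its last visit to its starting state. What remains is empty, or is
one symbol followed by a word that avoids that state. Repeating this, we write
every word as $j\le|\Scal|$ loops separated by $j-1$ single symbols. The single
symbols read from any state have total weight at most $k$. Therefore
\begin{equation}\label{eq:v}
 v(s)\le\sum_{j=1}^{|\Scal|}(n+1)^jk^{j-1}\le\big(k(n+1)\big)^{|\Scal|}.
\end{equation}

Splitting off the first symbol gives
$v(s)=1+\mu^{-1}\sum_x\sqrt{P_\theta(x\mid s)}\,v(f(x,s))$. Hence there is a
parameter $\theta'$ with
\[
 P_{\theta'}(x\mid s)\ge\frac{\sqrt{P_\theta(x\mid s)}\;v(f(x,s))}{\mu\,v(s)},
\]
because the right-hand sides sum over $x$ to less than $1$. Along a sequence
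$\zv$ the values of $v$ telescope, and $v(s_n)\ge1$, so
\[
 \Ph(\zv)\ge P_{\theta'}(\zv)\ge\frac{\sqrt{P_\theta(\zv)}}{\mu^nv(s_0)} .
\]
It follows that
\[
 \E\bigg[\frac1{\Ph(\Zv)}\bigg]
 \le\mu^nv(s_0)\sum_{\zv\in\Acal^n}\sqrt{P_\theta(\zv)}\le\mu^{2n}v(s_0)^2 .
\]
We conclude by~\eqref{eq:v} and $\mu^{2n}\le e^2\lambda^{2n}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:comp}]
By~\eqref{eq:nml} and Lemma~\ref{lem:kt}, we have $\Pt\ge2^{-n\gamma(n)}\Ph$. The
decoder makes at most $G(\Zv)$ guesses, so~\eqref{eq:position} gives
$Q_{\theta,\varphi}(n)\le2^{n\gamma(n)}\E[1/\Ph(\Zv)]$. Lemma~\ref{lem:renyi} now
yields the first bound in both (a) and (b).

A deterministic decoder makes more than $j$ guesses only if its first $j$ guesses
miss all the competitors. Thus
\[
 Q_{\theta,\varphi}(n)\le\sum_{j=0}^{N-1}\Big(1-\frac jN\Big)^{M-1}
 \le1+N\int_0^1(1-t)^{M-1}\,\mathrm dt=1+\frac NM .
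\]

For a randomised decoder, note that uniform noise belongs to the family, so
$\Ph\ge1/N$ and $\Pt\ge2^{-n\gamma(n)}/N$. If the code has $K$ distinct
codewords, each guess then succeeds with probability at least
$2^{-n\gamma(n)}K/N$. The Cauchy--Schwarz inequality, applied to the
multiplicities of the codewords, gives
$M^2\le K\,|\{(m,m')\colon\Xv_m=\Xv_{m'}\}|$. The expected number of these pairs
is $M+M(M-1)/N$, and so
\[
 Q_{\theta,\varphi}(n)\le2^{n\gamma(n)}N\,\E\bigg[\frac1K\bigg]
 \le2^{n\gamma(n)}\Big(1+\frac NM\Big).
\]
Finally, $M\le N$ gives $1+N/M\le2N/M=2^{n(\log k-R)+1}$, which proves the second
bound in both parts.
\end{IEEEproof}

\section{Conclusion}\label{sec:conclusion}

The universality theorems of~\cite{my} reduce to two facts. A guessing decoder is
within a factor $2\kappa$ of ML if it reaches each sequence, on average, within
$\kappa$ times the size of its type class. For unifilar noise, the maximising and
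weighting lists do so with $\kappa$ polynomial in $n$. The first fact needs no
independence between the guesses, so it also covers schemes that interleave
several samplers or skip repeated guesses. The complexity bounds follow from the
same estimate of the mean position, and hold uniformly over the whole family.

\appendix[Proof of Lemma~\ref{lem:kt}]

\begin{IEEEproof}
We follow the classical route of showing that constant sequences are the worst
case. Both steps use the following consequence of the convexity of $1/u$:
\begin{equation}\label{eq:hh}
 \ln\Big(1+\frac1t\Big)=\int_t^{t+1}\frac{\mathrm du}u\ge\frac1{t+1/2},
 \qquad t>0 .
\end{equation}
Let $g(b)=b^b/(1/2)_b$. A state with counts $a_x=a(x,s)$ and total $a\le n$
contributes to $\Ph/P_w$ the factor
\begin{equation}\label{eq:factor}
 \frac{\prod_xg(a_x)}{g(a)}\cdot\frac{(k/2)_a}{(1/2)_a}.
\end{equation}
It suffices to bound this by $4n^{(k-1)/2}$.

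The increment $\ln g(b+1)-\ln g(b)$ is the value at $t=b$ of
$(t+1)\ln(t+1)-t\ln t-\ln(t+1/2)$. This function is continuous on $[0,\infty)$,
and its derivative is non-negative by~\eqref{eq:hh}. So $\ln g$ has
non-decreasing increments and vanishes at $0$. It is therefore superadditive, and
the first fraction in~\eqref{eq:factor} is at most $1$.

For the second fraction, we keep the factors with $t=0,1$ and apply
$1+y\le e^y$ and~\eqref{eq:hh} to the others:
\[
 \frac{(k/2)_a}{(1/2)_a}
 \le\prod_{t=0}^{n-1}\Big(1+\frac{(k-1)/2}{t+1/2}\Big)
 \le\frac{k(k+2)}3\prod_{t=2}^{n-1}\Big(1+\frac1t\Big)^{(k-1)/2}
 =\frac{k(k+2)}3\Big(\frac n2\Big)^{(k-1)/2}.
\]
It remains to see that $k(k+2)\le12\cdot2^{(k-1)/2}$. This is checked directly
for $2\le k\le5$. From $k=5$ on, each increment of $k$ multiplies the left-hand
side by at most $48/35<\sqrt2$.
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{ziv} J.~Ziv, ``Universal decoding for finite-state channels,''
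\emph{IEEE Trans. Inf. Theory}, vol.~31, no.~4, 1985.

\bibitem{feder} M.~Feder and A.~Lapidoth, ``Universal decoding for channels with
memory,'' \emph{IEEE Trans. Inf. Theory}, vol.~44, no.~5, 1998.

\bibitem{duffy} K.~R. Duffy, J.~Li, and M.~M\'edard, ``Capacity-achieving
guessing random additive noise decoding,'' \emph{IEEE Trans. Inf. Theory},
vol.~65, no.~7, 2019.

\bibitem{joudeh} H.~Joudeh, ``On guessing random additive noise decoding,'' in
\emph{Proc. IEEE Int. Symp. Inf. Theory}, 2024.

\bibitem{my} H.~K. Miyamoto and S.~Yang, ``Universal decoding over finite-state
additive channels via noise guessing,'' arXiv:2501.12971v2, 2025.

\bibitem{myitw} H.~K. Miyamoto and S.~Yang, ``On universal decoding over discrete
additive channels by noise guessing,'' in \emph{Proc. IEEE Inf. Theory Workshop},
2025.

\bibitem{scarlett} J.~Scarlett, A.~Martinez, and A.~Guill\'en i F\`abregas, ``The
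likelihood decoder: Error exponents and mismatch,'' in \emph{Proc. IEEE Int.
Symp. Inf. Theory}, 2015.

\bibitem{merhav} N.~Merhav, ``Universal decoding for arbitrary channels relative
to a given class of decoding metrics,'' \emph{IEEE Trans. Inf. Theory}, vol.~59,
no.~9, 2013.

\bibitem{elkayam} N.~Elkayam and M.~Feder, ``Universal decoding via the pairwise
error probability,'' arXiv:2609.27887, 2026.

\bibitem{mcy} H.~K. Miyamoto, R.~Combes, and S.~Yang, ``Mismatched exponents for
deterministic and randomised noise-guessing decoding,'' arXiv:2606.26954, 2026.

\bibitem{razeghi} B.~Razeghi, ``Soft GRAND under channel uncertainty: Minimax
posterior-envelope ordering and Gallager-exponent preservation,''
arXiv:2609.29688, 2026.

\bibitem{sundaresan} R.~Sundaresan, ``Guessing based on length functions,''
arXiv:cs/0702115, 2007.

\bibitem{cohen} N.~Merhav and A.~Cohen, ``Universal randomized guessing with
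application to asynchronous decentralized brute-force attacks,'' \emph{IEEE
Trans. Inf. Theory}, vol.~66, no.~1, 2020.

\bibitem{best} T.~van Aardenne-Ehrenfest and N.~G. de~Bruijn, ``Circuits and
trees in oriented linear graphs,'' \emph{Simon Stevin}, vol.~28, 1951.

\bibitem{dls} L.~D. Davisson, G.~Longo, and A.~Sgarro, ``The error exponent for
the noiseless encoding of finite ergodic Markov sources,'' \emph{IEEE Trans. Inf.
Theory}, vol.~27, no.~4, 1981.

\bibitem{hanawal} M.~K. Hanawal and R.~Sundaresan, ``Randomised attacks on
passwords,'' Tech. Rep., Indian Institute of Science, 2010.

\bibitem{malone} D.~Malone and W.~G. Sullivan, ``Guesswork and entropy,''
\emph{IEEE Trans. Inf. Theory}, vol.~50, no.~3, 2004.

\bibitem{shtarkov} Yu.~M. Shtarkov, ``Universal sequential coding of single
messages,'' \emph{Probl. Inf. Transm.}, vol.~23, no.~3, 1987.

\bibitem{kt} R.~E. Krichevsky and V.~K. Trofimov, ``The performance of universal
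encoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~27, no.~2, 1981.

\bibitem{dmpw} L.~D. Davisson, R.~J. McEliece, M.~B. Pursley, and M.~S. Wallace,
``Efficient universal noiseless source codes,'' \emph{IEEE Trans. Inf. Theory},
vol.~27, no.~3, 1981.

\bibitem{gassiat} \'E.~Gassiat, \emph{Universal Coding and Order Identification
by Model Selection Methods}. Springer, 2018.

\end{thebibliography}

\end{document}
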